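# On the counting of descendent states in the alternating spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The level-$N$ states of the critical alternating spin chain are described by confluent hypergeometric equations with $N$ apparent singularities, whose positions obey an algebraic system. We prove for every $N$ that the number of solutions of this system never exceeds, and generically equals, the number of pairs of partitions of total size $N$. The argument also covers the monster potentials of quantum KdV theory and settles the weak Bazhanov–Lukyanov–Zamolodchikov conjecture. At large momentum, the partitions labelling a solution are shown to determine the zeros of its connection coefficients. This yields a proof, from the differential equation alone, of the product formula for the density of descendent states.

---

The operator content of a critical system with discrete scaling dimensions is encoded in integer multiplicities. When the spectrum has a continuous component, these give way to a density of states. As in potential scattering, the finite part of the density is a sum of derivatives of phase shifts. One therefore needs a complete list of the scattering channels and a way of summing over them. In an integrable model, both can become questions about a system of algebraic equations whose size grows with the level of the state.

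The alternating spin chain is the best studied example. Its continuous spectrum was discovered in [1], and the density of primary states was proposed in [2]. Bazhanov, Kotousov, Koval and Lukyanov [3] expressed the phase shifts of the descendents through connection coefficients of certain ODEs. They conjectured the number of these ODEs at level $N$ and computed the density for $N=1,2$. A product formula for arbitrary $N$ was given in [4], and it underlies the description of the scaling limit and of the black hole density matrices in [5, 6]. These works proceed within the conjectural ODE/IQFT correspondence and assume the counting.

The counting problem goes back to the monster potentials of [7], and it has remained open even there. Conti and Masoero [8], who named it the weak BLZ conjecture, showed that at large momentum the singularities approach the zeros of Wronskians of Hermite polynomials. Multiple zeros prevented them from completing the proof for $N\geq 10$. Felder and Veselov [9] identified these Wronskians with the fixed points of a $\mathbb C^*$-action on Wilson's Calogero–Moser space and computed the tangent weights. The free fermion point was treated in [10, 11]. In this note we combine the limit of [8] and the geometry of [9] with a perturbative Darboux construction, which resolves zeros of any multiplicity.

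---

Consider the chain of length $2L$ with anisotropy $\gamma=\pi/(n+2)$, $n>0$. According to [3], a low energy state carries momenta $p,\bar p$, fixed by the spin and the twist, a parameter $s$, and two levels $N,\bar N$. One of its chiral components is described by the ODE

$$
\Psi''=\bigg[\frac{p^2-\frac14}{z^2}+\frac{2\mathrm i s}{z}+1+\sum_{a=1}^N\bigg(\frac{2}{(z-w_a)^2}+\frac{n}{z(z-w_a)}\bigg)\bigg]\Psi . \tag{1}
$$

The singularities $w_a$ are required to be apparent, which means that

$$
n w_a^2+2\mathrm i s(n+1)w_a+(n+2)\Big(p^2-\tfrac{(n+1)^2}{4}\Big)
+\sum_{b\ne a}\frac{w_a\big((n+2)^2w_a^2-n(2n+5)w_aw_b+n(n+1)w_b^2\big)}{(w_a-w_b)^3}=0 . \tag{2}
$$

By a solution of such a system we always mean an unordered set $\boldsymbol w$ of $N$ distinct non-zero numbers.

For $2p\notin\mathbb Z$, let $\Psi_{\pm p}\sim z^{\frac12\pm p}$ be the Frobenius solutions of (1) at the origin. Let $\chi\sim z^{-\mathrm i s}\mathrm e^{-z}$ be the solution decaying at $+\infty$. With $\mathrm{Wr}(f,g)=fg'-f'g$, the connection coefficients are

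$$
C^+_p(s,\boldsymbol w)=\tfrac12\,\mathrm{Wr}(\chi,\Psi_p),\qquad C^-_p(s,\boldsymbol w)=C^+_p(-s,-\boldsymbol w). \tag{3}
$$

For $N=0$ they equal $C_p^{\pm,0}=2^{\pm \mathrm i s-p-\frac12}\,\Gamma(1+2p)/\Gamma(\frac12+p\pm\mathrm i s)$. The quantization condition of [3] reads

$$
8s\log\frac{2L\,\Gamma(\frac32+\frac1n)}{\sqrt\pi\,\Gamma(1+\frac1n)}+\frac{16s}{n}\log 2-2\mathrm i\log\frac{C_p^+\bar C_{\bar p}^+}{C_p^-\bar C_{\bar p}^-}=2\pi\,\mathtt m+o(1), \tag{4}
$$

where $\mathtt m$ is an integer of fixed parity and the bars refer to the other chirality. Suppose that (2) has $\mathtt p_2(N)$ solutions. The density of descendents is then related to that of the primaries, $\rho_0(s)$, by [3]

$$
\rho^{(N,\bar N)}=\mathtt p_2(N)\mathtt p_2(\bar N)\rho_0+\frac{1}{2\pi\mathrm i}\,\partial_s\Big(\mathtt p_2(\bar N)\log D_N(p,s)+\mathtt p_2(N)\log D_{\bar N}(\bar p,s)\Big),
\qquad D_N=\prod_{\boldsymbol w}\frac{C_p^+\,C_p^{-,0}}{C_p^-\,C_p^{+,0}} . \tag{5}
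$$

It is useful to embed (2) in the family

$$
Q(w_a)+\sum_{b\neq a}\phi\big(\log(w_a/w_b)\big)=0\qquad(a=1,\dots,N), \tag{6}
$$

where $Q$ is a polynomial of degree $r\ge1$, $\kappa\in\mathbb C$, and

$$
\phi(y)=\big(2\partial_y^2-3\kappa\,\partial_y+\kappa^2\big)\frac1{1-\mathrm e^{-y}} . \tag{7}
$$

The system (2) corresponds to

$$
\kappa=n+2,\qquad Q(z)=(\kappa-2)z^2+2\mathrm i s(\kappa-1)z+\kappa\big(p^2-\tfrac14(\kappa-1)^2\big). \tag{8}
$$

The monster potentials, in the notation of [8], correspond to $\kappa=1/(1+\alpha)$ and $Q=\kappa^2\big(\Delta-\frac{\alpha z}{4(1+\alpha)}\big)$. The number $\mathtt p_r(N)$ of $r$-tuples of partitions of total size $N$ is given by

$$
\sum_{N\ge0}\mathtt p_r(N)\,q^N=\prod_{k\ge1}(1-q^k)^{-r}. \tag{9}
$$

We shall prove three statements, valid for every $N$. "Generic" means outside a proper algebraic subset.

**(A)** *The system (6) has at most $\mathtt p_r(N)$ solutions for all $(\kappa,Q)$, and exactly $\mathtt p_r(N)$ for generic $(\kappa,Q)$. For each fixed $n>0$, the system (2) has exactly $\mathtt p_2(N)$ solutions for generic $(p,s)$.*

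For $r=1$ this is the weak BLZ conjecture, and for $r=2$ it contains the conjecture of [3].

**(B)** *Fix $n>0$ and $m\in\mathbb Z$. On the line*

$$
p+\mathrm i s+\tfrac12=-m , \tag{10}
$$

*for all sufficiently large $p>0$, the system (2) has $\mathtt p_2(N)$ non-degenerate solutions. They are labelled, through their asymptotics, by pairs of partitions $(\lambda,\mu)$ with $|\lambda|+|\mu|=N$. For $2p\notin\mathbb Z$, the coefficient $C_p^+$ of the solution $(\lambda,\mu)$ vanishes if and only if*

$$
m\notin M(\lambda)\equiv\{\lambda_i-i\,:\ i=1,2,\dots\}. \tag{11}
$$

**(C)** *For $n>0$ and generic $(p,s)$,*

$$
D_N(p,s)=\prod_{m=0}^{N-1}\bigg[\frac{(\frac12+m+p-\mathrm i s)(\frac12+m-p-\mathrm i s)}{(\frac12+m+p+\mathrm i s)(\frac12+m-p+\mathrm i s)}\bigg]^{\nu_m(N)} . \tag{12}
$$

*Here $\nu_m(N)$ counts the pairs $(\lambda,\mu)$ of total size $N$ with $m\in M(\lambda)$. For $m\ge0$,*

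$$
\sum_{N\ge0}\nu_m(N)\,q^N=\prod_{k\ge1}(1-q^k)^{-2}\ \sum_{k\ge1}(-1)^{k-1}q^{km+k(k+1)/2}. \tag{13}
$$

The formula in (C) is that of [4] and of Appendix B of [5]. What is new there is its proof.

---

The main obstacle in the analysis of (6) is that the $w_a$ may collide. We control this by a change of variable. The polar part of $\phi$ at the origin is $4y^{-3}+3\kappa y^{-2}+\kappa^2y^{-1}$. Hence

$$
R(y)=\phi(y)-\frac{\kappa^3}{2\,(1-\mathrm e^{-\kappa y/2})^{3}} \tag{14}
$$

is holomorphic near $y=0$. Here and below, the case $\kappa=0$ is understood by continuity.

Let $S$ label a group of roots close to a point $z_*\ne0$. For $a\in S$, put $w_a=z_*\mathrm e^{y_a}$ and $\xi_a=\frac2\kappa(\mathrm e^{\kappa y_a/2}-1)$. The corresponding equations (6) become

$$
\sum_{b\in S\setminus a}\frac{4}{(\xi_a-\xi_b)^3}=-\mathrm e^{-\frac32\kappa y_a}\Big[Q(w_a)+\sum_{b\in S\setminus a}R(y_a-y_b)+\sum_{b\notin S}\phi\big(\log(w_a/w_b)\big)\Big]. \tag{15}
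$$

The left-hand side cancels on summation over $a\in S$.

Now take any sequence of solutions, with $\kappa$ fixed and $Q$ allowed to vary. Pass to a subsequence along which all the $w_a$ and all their ratios converge on the Riemann sphere. Let $S$ be a class of the equivalence relation $w_a/w_b\to1$, and choose one of its roots as $z_*$. Then $y_a\to0$ and both sums in the square bracket are bounded, so that

$$
\sum_{a\in S}\mathrm e^{-\frac32\kappa y_a}\,Q(w_a)=O(1). \tag{16}
$$

It follows that no root can escape to infinity while $Q$ converges to a polynomial of degree $r$. In particular, for fixed $Q$ the ordered solutions form a bounded constructible subset of $\mathbb C^N$. Such a set is finite.

We shall count the solutions in the regime

$$
Q=\epsilon^{-4}Q_0+\epsilon^{-2}Q_1+Q_2,\qquad \epsilon\to0 . \tag{17}
$$

Here $Q_0$ has degree $r$ and simple non-zero roots $z_1,\dots,z_r$, while $\deg Q_{1,2}\le r$. By (16), each $w_a$ tends to some $z_j$. Let $S_j$ label the $N_j$ roots that tend to $z_j$. For these we take $z_*=z_j$ and set

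$$
\xi_a=\beta_j\epsilon\, x_a,\qquad \beta_j^4=-\frac{2}{z_jQ_0'(z_j)},\qquad \tau_j(x)=\prod_{a\in S_j}(x-x_a).
$$

Then (15) takes the form

$$
\sum_{b\in S_j\setminus a}\frac{2}{(x_a-x_b)^3}=F_j(x_a)\qquad(a\in S_j). \tag{18}
$$

With $y=\frac2\kappa\log(1+\frac\kappa2\beta_j\epsilon x)$, the right-hand side is

$$
F_j(x)=-\tfrac12(\beta_j\epsilon)^3\,\mathrm e^{-\frac32\kappa y}\Big[Q(z_j\mathrm e^y)-R(0)+\sum_{b\in S_j}R(y-y_b)+\sum_{b\notin S_j}\phi\big(\log(z_j\mathrm e^y/w_b)\big)\Big]. \tag{19}
$$

This is symmetric in the roots of each group. On any bounded set and for small $\epsilon$, it is therefore holomorphic in $x$, $\epsilon$ and the coefficients of $\tau_1,\dots,\tau_r$. Its expansion is

$$
F_j=x+\epsilon\,(\beta_jc_j\,x^2+\mathrm{const})+\sum_{k\ge2}\epsilon^kF_{j,k}(x),\qquad \deg F_{j,k}\le k+1, \tag{20}
$$

where

$$
c_j=\frac12+\frac{z_jQ_0''(z_j)}{2Q_0'(z_j)}-\frac{7\kappa}4 . \tag{21}
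$$

Only the $F_{j,k}$ depend on the $\tau$'s, and they do so polynomially.

The $x_a$ remain bounded as $\epsilon\to0$. Indeed, $y_a\to0$ implies $F_j(x_a)=x_a(1+o(1))+o(1)$. Suppose that $\varrho=\max_{a\in S_j}|x_a|\to\infty$, and pass to a subsequence on which all $x_a/\varrho$ converge. Sum (18) over those $a$ that share a given non-zero limit. The left-hand side is $O(\varrho^{-3})$, while the right-hand side grows like $\varrho$, a contradiction.

---

To bound the number of solutions from above, we regard (18) as an equilibrium condition on a space that remains smooth at collisions. Let $\mathcal C_N$ be the set of conjugacy classes of pairs of $N\times N$ matrices with $\operatorname{rank}([X,Y]+1)=1$. We use three results of Wilson [12]:

- $\mathcal C_N$ is a smooth affine variety of dimension $2N$. Its coordinate ring is generated by traces of words in $X,Y$.
- Where $X$ has distinct eigenvalues $x_a$, one can take $X$ diagonal, $Y_{aa}=\pi_a$ and $Y_{ab}=1/(x_a-x_b)$. The $(x_a,\pi_a)$ are local coordinates.
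- The action $(X,Y)\mapsto(uX,u^{-1}Y)$ of $\mathbb C^*$ has exactly $\mathtt p_1(N)$ fixed points.

On $\mathcal C_{N_1}\times\dots\times\mathcal C_{N_r}$ consider the vector field

$$
\dot X_j=Y_j,\qquad \dot Y_j=F_j(X_j), \tag{22}
$$

where $F_j$ is evaluated with $\tau_i=\det(x-X_i)$. These equations respect conjugation and preserve $[X_j,Y_j]$. They therefore define a holomorphic vector field on any bounded domain, for small $\epsilon$. In local coordinates it reads

$$
\dot x_a=\pi_a,\qquad \dot\pi_a=F_j(x_a)-\sum_{b\in S_j\setminus a}\frac2{(x_a-x_b)^{3}}.
$$

Thus distinct solutions of (18) give distinct zeros of (22).

These zeros stay in a compact set as $\epsilon\to0$. To see this, consider the variety of triples $(X,Y,h)$ with $\operatorname{rank}([X,Y]+h)\le1$. Its ring of invariants is graded, with $\deg h=2$. If $h=0$ and $X,Y$ are nilpotent, all traces of non-empty words vanish, since matrices whose commutator has rank at most one can be triangularized simultaneously [13]. By Hilbert's null-cone criterion, every invariant is integral over the subring generated by $h$, $\operatorname{tr}X^k$ and $\operatorname{tr}Y^k$. So all traces are bounded whenever $h$ and the two spectra are bounded.

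At our zeros the spectrum of $X=X_j$ is bounded. The matrix $F_j(X)$ is then a polynomial in $X$ of degree less than $N_j$, with bounded coefficients. Stationarity of $\operatorname{tr}(XY^{k-1})$ gives

$$
\operatorname{tr}Y^k=-\sum_{i=0}^{k-2}\operatorname{tr}\big(XY^iF_j(X)Y^{k-2-i}\big). \tag{23}
$$

Suppose that the spectral radius $\varrho$ of $Y$ tends to infinity. Applying the above bound to $(X,Y/\varrho,1/\varrho)$, we find from (23) that $\operatorname{tr}(Y/\varrho)^k=O(\varrho^{-2})$ for all $k\ge1$. This is impossible for a matrix of spectral radius one. Hence both spectra are bounded, and so are all the invariants.

Consequently, the zeros in question accumulate only at zeros of the limiting field $\dot X=Y$, $\dot Y=X$. In the variables $(Y\pm X)/\sqrt2$, this field generates Wilson's $\mathbb C^*$-action. Summing over the $N_j$, it has $\mathtt p_r(N)$ zeros. Each is non-degenerate, because an isolated fixed point of $\mathbb C^*$ on a smooth variety has no zero tangent weight (the weights are computed in [9]). By the implicit function theorem, (22) has precisely one zero near each of these points, and it is again non-degenerate.

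We conclude that for small $\epsilon$ the system (6) has at most $\mathtt p_r(N)$ solutions, all with non-vanishing Jacobian.

---

A zero of (22) solves (6) only if the $x_a$ in each group are distinct, so the lower bound needs a separate argument. Assume that all $c_j\neq0$. We shall construct $\mathtt p_r(N)$ solutions as power series in $\epsilon^{1/3}$.

Consider formal series $\sum_{k\ge1}\epsilon^kA_k$, where the $A_k$ are differential operators with polynomial coefficients. Call such a series *small* if the total degree of $A_k$ in $x$ and $\partial$ is less than $3k$. Let

$$
\mathcal L=-\partial^2+V,\qquad V=x^2+\sigma\epsilon\, x^3+\text{a small function of }x,\qquad\sigma\ne0, \tag{24}
$$

and let $\mathcal L_0=-\partial^2+x^2$. A direct computation gives

$$
[\mathcal L_0,g]=-\sigma x^3\qquad\text{for}\qquad g=\sigma\big(\tfrac12x^2\partial+\tfrac12x-\tfrac13\partial^3\big).
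$$

Since $\deg[A,B]\le\deg A+\deg B-2$, the operator $\mathrm e^{-\epsilon g}\mathcal L\,\mathrm e^{\epsilon g}$ differs from $\mathcal L_0$ by a small series.

We continue as in the Birkhoff normal form. The map $[\mathcal L_0,\cdot\,]$ acts diagonalizably on the operators of degree less than $3k$. Hence a conjugation by $\mathrm e^{\epsilon^kg_k}$ with $\deg g_k<3k$ makes the $\epsilon^k$ term commute with $\mathcal L_0$, and it keeps the perturbation small. Doing this for $k=1,2,\dots$, we obtain

$$
G=\mathrm e^{\epsilon g}\,(1+\text{small}),\qquad [G^{-1}\mathcal LG,\mathcal L_0]=0. \tag{25}
$$

So $G$ maps the Hermite functions $h_k=H_k(x)\,\mathrm e^{-x^2/2}$ to formal eigenfunctions of $\mathcal L$.

Fix a partition $\lambda$ with $\ell$ parts and put $k_i=\lambda_i+\ell-i$. Let $P_\lambda$ be the monic polynomial of degree $|\lambda|$ proportional to $\mathrm{Wr}(H_{k_1},\dots,H_{k_\ell})$. Then

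$$
\mathrm e^{\ell x^2/2}\,\mathrm{Wr}(Gh_{k_1},\dots,Gh_{k_\ell})\ \propto\ P_\lambda+\sum_{k\ge1}\epsilon^kW_k=\tau\,U . \tag{26}
$$

By (25), $\deg W_k\le|\lambda|+3k$. The last equality in (26) is obtained order by order, through Euclidean division by $P_\lambda$. In it, $\tau=P_\lambda+O(\epsilon)$ is monic of degree $|\lambda|$, and $U=1+\sum_k\epsilon^kU_k$ with $\deg U_k\le3k$. In particular, $(\log U)''$ is small.

The key property of $\tau$ is that *all its zeros are simple*. Let $x_*$ be a zero of $P_\lambda$ of multiplicity $d$. The span of the $h_{k_i}$ has a basis

$$
f_i=(x-x_*)^{d_i}+\dots,\qquad d_1<\dots<d_\ell,\qquad \sum_i d_i=d+\tbinom\ell2 .
$$

This span is preserved by $\mathcal L_0$, which lowers any order of vanishing $d_i\ge2$ by exactly two. So the even $d_i$ form a string $0,2,4,\dots$ without gaps, and the odd ones a string $1,3,5,\dots$.

Now put $\epsilon=t^3$ and $x=x_*+tv$. A term $\epsilon^kx^a\partial^b$ of $G$ has $a+b\le3k$ and acquires the factor $t^{3k-b}$. Only the terms $\epsilon^k\partial^{3k}$ survive as $t\to0$. By (25) they sum to $\exp(-\frac\sigma3\partial_v^3)$. Since $U$ and the Gaussian tend to non-zero constants,

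$$
\tau(x_*+tv)=\mathrm{const}\cdot t^d\,\big(\mathrm{Wr}(B_{d_1},\dots,B_{d_\ell})+O(t)\big),\qquad
\sum_{k\ge0}B_k(v)\frac{u^k}{k!}=\mathrm e^{vu-\sigma u^3/3}. \tag{27}
$$

We have $B_0=1$ and $B_k'=kB_{k-1}$. So, up to a constant factor, $B_0$ can be removed from a Wronskian if all the other indices are lowered by one. Repeating this step reduces the Wronskian in (27) to $\mathrm{Wr}(B_1,B_3,\dots,B_{2l-1})$, with $d=l(l+1)/2$.

After a rescaling of $v$, this is the $l$-th Yablonskii–Vorob'ev polynomial [14], whose zeros $v_1,\dots,v_d$ are simple [15]. By Hensel's lemma, $\tau$ has $d$ distinct zeros $x_*+tv_i+O(t^2)$ in $\mathbb C[[t]]$. Taking all $x_*$ accounts for every zero of $\tau$. That a cubic term separates the zeros was observed in [8], where multiplicities up to six were analysed.

Next, apply Crum's transformation [16] to $\mathcal L$, with the eigenfunctions in (26) as seeds. The new potential is $V+2\ell-2(\log U)''-2(\log\tau)''$. At generic energy, all solutions of the new equation are ratios of Wronskians. They are therefore Laurent series, over $\mathbb C((t))$, around each zero $x_a$ of $\tau$. For a potential $2(x-x_a)^{-2}+u_0+u_1(x-x_a)+\dots$, this requires $u_1=0$. Thus

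$$
\sum_{b\ne a}\frac4{(x_a-x_b)^3}=\big(V-2(\log U)''\big)'\Big|_{x=x_a}. \tag{28}
$$

Choose partitions $\lambda^{(1)},\dots,\lambda^{(r)}$ of total size $N$. By (28), we obtain a solution of (18) if we can find potentials $V_j$ of the form (24), with $\sigma=\frac23\beta_jc_j$, such that

$$
V_j-2(\log U_j)''=2\int_0^xF_j\,\mathrm dx\qquad(j=1,\dots,r). \tag{29}
$$

Here $U_j$ and $\tau_j$ are built from $V_j$ and $\lambda^{(j)}$. By (20), each side of (29) equals $x^2+\sigma\epsilon x^3$ plus a small series.

Suppose that the $V_j$ are known below order $\epsilon^k$. Let $f$, with $\deg f<3k$, be the next coefficient of the small part of $V_j$. At this order the right-hand side of (29) is already determined. By first order perturbation theory, $f$ contributes to each eigenfunction a term linear in $f$, whose polynomial degree exceeds that of the unperturbed function by at most $\deg f$. Its contribution to $U_j$ therefore has degree at most $\deg f$.

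The equation for $f$ thus takes the form $f+Af=f_0$. Here $f_0$ is a known polynomial of degree less than $3k$, and the linear map $A$ lowers degrees by at least two. Since $1+A$ is invertible, (29) can be solved to all orders.

We have obtained formal solutions of (6) with $\tau_j\to P_{\lambda^{(j)}}$. They are pairwise different, because $P_\lambda$ determines $\lambda$ (see [17], or the discussion of eq. (32) below). The system (6) has coefficients in $\mathbb C(t)$ and finitely many solutions for each small $t\neq0$. Its formal solutions are therefore algebraic over $\mathbb C(t)$, and so they converge. Hence, *if all $c_j\neq0$, the system has exactly $\mathtt p_r(N)$ solutions for all small $\epsilon\ne0$, and they are non-degenerate.*

---

Statement (A) now follows. The set of $(\kappa,Q)$ with exactly $\mathtt p_r(N)$ solutions is constructible. It contains $(\kappa,\epsilon^{-4}Q_0)$ for an open set of $(\kappa,Q_0)$ and all sufficiently small $\epsilon$. So it is Zariski dense, and it contains a non-empty Zariski open set.

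For arbitrary $(\kappa,Q)$ the solutions are isolated, as was shown after (16). An isolated solution of $N$ holomorphic equations in $N$ unknowns survives any small change of the parameters. Therefore their number cannot exceed the generic one.

For the system (2) at fixed $n$, put $(p,s)=\epsilon^{-2}(p_0,s_0)$ and rescale $w_a\mapsto\epsilon^{-2}w_a$. This brings (8) to the form (17). At $p_0=1$, $\mathrm i s_0=-1$ one finds

$$
Q_0=(1-z)\big(\kappa-(\kappa-2)z\big),\quad z_1=1,\quad z_2=\frac{\kappa}{\kappa-2},\quad c_1=\frac{6-9\kappa}4,\quad c_2=\frac{2-5\kappa}4 . \tag{30}
$$

All our assumptions hold when $\kappa>2$, and they continue to hold for nearby $(p_0,s_0)$. The same density argument completes the proof of (A).

For the monster potentials, $c_1=\frac{2\alpha-5}{4(\alpha+1)}$. So for every positive $\alpha\neq\frac52$ there are $\mathtt p_1(N)$ solutions for all but finitely many $\Delta$.

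---

We turn to the connection coefficients. They satisfy an identity that does not involve $N$ or $\boldsymbol w$:

$$
C^+_p\,C^-_{-p}=\frac{p\,\cos\pi(p+\mathrm i s)}{\sin 2\pi p}. \tag{31}
$$

To derive it, let $\tilde\chi\sim(-z)^{\mathrm i s}\mathrm e^{z}$ be the solution decaying at $-\infty$, and let $\tilde\Psi_{\pm p}\sim(-z)^{\frac12\pm p}$. From (3) and $\mathrm{Wr}(\Psi_{-p},\Psi_p)=2p$ we have

$$
p\,\chi=C_p^+\Psi_{-p}-C^+_{-p}\Psi_p,\qquad p\,\tilde\chi=C_p^-\tilde\Psi_{-p}-C^-_{-p}\tilde\Psi_p .
$$

Since the $w_a$ are apparent, these solutions are single valued in each of the half-planes $\pm\operatorname{Im}z>0$. There $-z=\mathrm e^{\mp\mathrm i\pi}z$, and the asymptotics at infinity gives $\mathrm{Wr}(\chi,\tilde\chi)=2\mathrm e^{\pm\pi s}$. Computing the same Wronskian at the origin yields

$$
\mathrm e^{\mp\mathrm i\pi p}\,C_p^+C^-_{-p}-\mathrm e^{\pm\mathrm i\pi p}\,C^+_{-p}C^-_p=\mp\mathrm i p\,\mathrm e^{\pm\pi s}.
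$$

Eliminating the second product gives (31). Its right-hand side has a simple zero on each line (10). Hence, for a solution $\boldsymbol w$ depending holomorphically on $(p,s)$, exactly one of $C_p^+$ and $C^-_{-p}$ vanishes on the line, and it does so to first order.

On the line (10), put $p=\epsilon^{-2}$. After the rescaling $w_a\mapsto pw_a$ we are in the regime (17), with $Q_0$ given by (30) and $\beta_1=1$. For large $p$ there are therefore $\mathtt p_2(N)$ non-degenerate solutions, and they extend holomorphically off the line. In the solution labelled $(\lambda,\mu)$, there are $|\lambda|$ roots $w_a=p+\sqrt p\,(x_a+o(1))$, where the $x_a$ are the zeros of $P_\lambda$. The other roots behave as $z_2p$. This is the labelling in (B).

In the variable $x=(z-p)/\sqrt p$, the ODE (1) tends, as $p\to\infty$, to

$$
\psi''=\big(x^2-2(\log P_\lambda)''-2m-1\big)\psi . \tag{32}
$$

The spectrum of this equation is known [17], and we recall the derivation. The equation is the Crum transform of Weber's equation at energy $2\omega+1$, with $\omega=m+\ell$. The Weber solutions behaving as $(\pm x)^\omega\mathrm e^{-x^2/2}$ at $\pm\infty$ have Wronskian equal to $1/\Gamma(-\omega)$, up to a nowhere vanishing factor. Up to constants, the Crum map multiplies both their Wronskian and each leading coefficient by $\prod_i(\omega-k_i)$. The normalized decaying solutions of (32) therefore have Wronskian proportional to

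$$
\frac1{\Gamma(-\omega)\prod_{i=1}^\ell(\omega-k_i)} .
$$

This vanishes precisely for the integers $m\notin M(\lambda)$. In particular, a solution of the form $\mathrm e^{-x^2/2}\times(\text{rational function})$ can exist only if $m\notin M(\lambda)$.

Let $\lambda'$ be the conjugate partition. One has $P_\lambda(\mathrm i x)\propto P_{\lambda'}(x)$ [18], and $m\in M(\lambda)$ if and only if $-m-1\notin M(\lambda')$ [19, I.1.7]. The substitution $x\mapsto\mathrm i x$ then shows that a solution $\mathrm e^{+x^2/2}\times(\text{rational function})$ can exist only if $m\in M(\lambda)$.

Suppose that $C_p^+=0$ for the solution $(\lambda,\mu)$ along a sequence $p\to\infty$. Then $\Psi_p\propto\chi$, and the function

$$
T(z)=z^{-\frac12-p}\,\mathrm e^{z}\,\Psi_p(z)\prod_a(z-w_a)
$$

is entire. The asymptotics of $\chi$ holds throughout $|\arg z|\le\pi$, so $T$ is a polynomial of degree $N+m$.

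Write $T$ as a polynomial in $x$, normalize its largest coefficient to one, and pass to a convergent subsequence. After normalization, $z^{\frac12+p}\mathrm e^{-z}$ tends to $\mathrm e^{-x^2/2}$ and $\prod_a(z-w_a)$ tends to $P_\lambda(x)$. We obtain a non-zero solution of (32) of the first kind, so that $m\notin M(\lambda)$.

If instead $C^-_{-p}=0$, the same argument applies to $\tilde\Psi_{-p}$. The polynomial now has degree $N-m-1$, and the prefactor $z^{\frac12-p}\mathrm e^{z}$ tends to $\mathrm e^{+x^2/2}$. In this case $m\in M(\lambda)$. Exactly one of the two alternatives holds for each large $p$ with $2p\notin\mathbb Z$, so (B) follows.

---

To prove (C), consider

$$
\mathcal N(p,s)=\prod_{\boldsymbol w}\frac{C_p^+}{C_p^{+,0}} .
$$

Section 3.1 of [4], which builds on [20], expresses $C_p^+/C_p^{+,0}$ as an $N\times N$ determinant divided by

$$
\prod_aw_a\,\prod_{b>a}(w_b-w_a)\,\prod_{a=1}^N(2p+2a-1+2\mathrm i s).
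$$

The entries of the determinant are polynomials in $p$, $s$, $w_a$ and $1/(w_a-w_b)$. That result concerns the ODE only, and we need just its rationality. It implies that $\mathcal N$, a product over all solutions, is a rational function of $(p,s)$.

We first locate the zeros and poles of $\mathcal N$ in $s$, for $p$ outside a countable set. Let $s$ tend to any finite value. By (16), the $w_a$ stay bounded.

They also stay away from zero, by a monodromy argument like the one in Section 2 of [8]. Suppose that $\varrho=\min|w_a|\to0$, and rescale $z\mapsto\varrho z$. Along a subsequence, (1) tends to a Fuchsian equation in which $K\ge1$ of the points $w_a/\varrho$ remain finite and non-zero. Its solutions behave as $z^{\frac12\pm p}$ at the origin and as $z^{\frac12\pm\sqrt{p^2+\kappa K}}$ at infinity. The monodromies along a small and a large circle have equal traces, since this is so before the limit. Hence $2p=\kappa K/l-l$ for some non-zero integer $l$, and we exclude these values of $p$.

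We can thus join $0$ to $\pm\infty$ by fixed paths avoiding the limiting positions of the $w_a$. Along these paths, $\Psi_{\pm p}$, $\chi$ and $\tilde\chi$ converge, even if some of the $w_a$ collide. So both $\prod_{\boldsymbol w}C_p^+$ and $\prod_{\boldsymbol w}C^-_{-p}$ are locally bounded in $s$, and they extend to entire functions. By (31), they can vanish only on the lines (10).

The order of vanishing along such a line can be read off at large $p$. By (B), for $\prod_{\boldsymbol w}C_p^+$ it equals

$$
\mathtt p_2(N)-\nu_m(N)=\nu_{-m-1}(N),
$$

where the equality comes from $\lambda\mapsto\lambda'$. On the other hand, $C_p^{+,0}$ has simple zeros on the lines with $m\ge0$ and no others. Since $\nu_m(N)=0$ for $m\ge N$, we arrive at

$$
\mathcal N(p,s)=c(p)\prod_{m=0}^{N-1}\bigg(\frac{\frac12+m-p-\mathrm i s}{\frac12+m+p+\mathrm i s}\bigg)^{\nu_m(N)}, \tag{33}
$$

with $c(p)$ independent of $s$. The system (2) is invariant under $(s,\boldsymbol w)\mapsto(-s,-\boldsymbol w)$. Therefore $D_N=\mathcal N(p,s)/\mathcal N(p,-s)$, which is (12).

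It remains to derive (13). Give an element $m\geq0$ of $M(\lambda)$ the weight $uq^{m+1}$, and a missing negative integer $m$ the weight $u^{-1}q^{-m-1}$. Partitions are exactly the configurations of degree zero in $u$, and they have weight $q^{|\lambda|}$. By the Jacobi triple product, the configurations containing a given $m\ge0$ have the generating function

$$
\frac{uq^{m+1}}{1+uq^{m+1}}\ \prod_{k\ge1}(1-q^k)^{-1}\sum_{l\in\mathbb Z}u^lq^{l(l+1)/2}.
$$

Extracting the coefficient of $u^0$ and including the sum over $\mu$ gives (13).

As an illustration, take $N=1$ and $m=0$. The solution of (2) labelled by $\lambda=(1)$ is $w=p-\frac12(n+1)$. For this value, (1) is solved by $z^{\frac12-p}\mathrm e^z/(z-w)$. So $C^-_{-p}$ vanishes rather than $C_p^+$, as (B) requires. Also, (13) gives $\nu_0(1)=1$, $\nu_0(2)=2$ and $\nu_1(2)=1$, which reproduces the two determinants found in [3].

Substituting (12) into (5), the density at arbitrary levels is

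$$
\begin{aligned}
\rho^{(N,\bar N)}(s)={}&\mathtt p_2(N)\,\mathtt p_2(\bar N)\,\rho_0(s)
-\frac{\mathtt p_2(\bar N)}{\pi}\sum_{m=0}^{N-1}\sum_\pm\frac{\nu_m(N)\,(m+\frac12\pm p)}{(m+\frac12\pm p)^2+s^2}\\
&-\frac{\mathtt p_2(N)}{\pi}\sum_{m=0}^{\bar N-1}\sum_\pm\frac{\nu_m(\bar N)\,(m+\frac12\pm\bar p)}{(m+\frac12\pm\bar p)^2+s^2}.
\end{aligned} \tag{34}
$$

---

In summary, the ODEs attached to the alternating spin chain have been counted at every level. For generic momenta their number is $\mathtt p_2(N)$, the dimension of the level subspace of the $W_\infty$-module, and it is never larger. The same proof establishes the weak BLZ conjecture, with no assumption on the multiple zeros of Hermite Wronskians. The rule (11) identifies which individual solutions produce each pole of the density, and it makes (34) a consequence of the quantization condition alone.

The quantization condition (4) itself, which ties the ODEs to the lattice Bethe states, has been taken from [3] and is not proved here. We have also not determined the exceptional parameters at which the number of solutions drops. In particular, for the monster potentials with $\alpha=\frac52$ the cubic coefficient (21) vanishes, and our argument gives only the upper bound.
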